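# A short proof of the rigidity of the Peres–Virág class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu proved that, up to natural transformations, the i.i.d. Gaussian power series is the only nondegenerate Gaussian analytic function whose zeros form a Hermitian determinantal process. We give a short proof that needs no regularity or structure theory for the determinantal kernel. A certain polynomial in the normalized two- and three-point intensities is nonnegative for every Hermitian determinantal process. For Gaussian zeros at three suitably merging points, its leading coefficient is minus a sum of two nonnegative terms, so both terms vanish. One further paragraph removes the Hermitian hypothesis.

## 1. Introduction

Let $\Omega\subseteq\mathbb C$ be a nonempty connected open set, let $\mathbb D$ be the unit disc, and write $L=\partial\bar\partial$. Let $F$ be a Gaussian analytic function (GAF) on $\Omega$, that is, a random holomorphic function whose values are jointly centered circular complex Gaussian. Its covariance is $K(z,w)=\mathbb E[F(z)\overline{F(w)}]$. We call $F$ *nondegenerate* if $\operatorname{Cov}(F(z),F'(z),F''(z))$ is positive definite for every $z\in\Omega$.

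Let $\rho_n$ be the $n$-point intensity of the zeros with respect to $\pi^{-1}dx\,dy$. The zeros are *determinantal* if these intensities exist and there is a measurable $\mathcal K:\Omega^2\to\mathbb C$ with
$$\rho_n(z_1,\dots,z_n)=\det[\mathcal K(z_i,z_j)]_{i,j=1}^n\quad\text{almost everywhere, for every }n.$$
The kernel is *Hermitian* if $\mathcal K(w,z)=\overline{\mathcal K(z,w)}$ almost everywhere.

Let $F_{\mathbb D}(z)=\sum_{n\ge0}\xi_nz^n$, with independent standard complex Gaussian coefficients. Peres and Virág [PV, Theorem 1] proved that the zeros of $F_{\mathbb D}$ in $\mathbb D$ are determinantal with the Bergman kernel $(1-z\bar w)^{-2}$. Abreu recently proved the converse.

**Theorem 1** (Abreu [A]). *For a GAF $F$ on $\Omega$, the following are equivalent.*

**(a)** *$F$ is nondegenerate and its zeros are determinantal with a Hermitian kernel.*

**(b)** *There are a zero-free holomorphic function $h$ on $\Omega$ and a one-to-one holomorphic map $\phi:\Omega\to\mathbb D$ such that*
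$$K(z,w)=\frac{h(z)\overline{h(w)}}{1-\phi(z)\overline{\phi(w)}}.$$

*In this case the zeros have the correlation kernel*
$$\mathcal K_\phi(z,w)=\frac{\phi'(z)\overline{\phi'(w)}}{(1-\phi(z)\overline{\phi(w)})^2}.$$

In [A], a Hermitian kernel is also required to define a locally trace-class operator between $0$ and $I$. We do not use this in proving (a)⇒(b), and we verify it for $\mathcal K_\phi$. So our proof covers both conventions.

### The known proof

To our knowledge, the only previous proof is that of [A]. Its main task is to derive Liouville's equation
$$L\log\rho_1=2\rho_1.\tag{1}$$
After estimating $\rho_2$ and $\rho_3$ near the diagonal, it does this in three stages.

1. It constructs a smooth version of $\mathcal K$, using a spectral expansion and the mollification of a map into the Hilbert–Schmidt operators.
2. It factors this kernel through a holomorphic one, by proving a holomorphic/antiholomorphic dichotomy and solving a $\bar\partial$-equation.
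3. It derives a differential identity from the factorization, expands $K$ through total degree six, and compares coefficients.

Liouville's representation theorem and Sodin's Calabi rigidity theorem [S] then identify $K$ locally.

### What is new

We replace all three stages by one inequality for Hermitian $3\times3$ matrices, evaluated at three merging points (Section 3). A symmetry of the Kac–Rice formula reduces the evaluation to a second-order Taylor expansion. We also solve (1) directly, so neither Liouville's theorem nor Sodin's is needed. Apart from elementary complex analysis and linear algebra, the proof of (a)⇒(b) uses only the Kac–Rice formula.

The method also gives a stronger result, proved in Section 5.

**Theorem 2.** *Theorem 1 remains true if the kernel in (a) is not assumed to be Hermitian.*

The plan of reaching (1) from the two- and three-point intensities is Abreu's. The normalization and the continuation argument in Section 4 are also adapted from [A].

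## 2. A formula for the intensities

We use the Kac–Rice formula in the following form [HKPV, Corollary 3.4.2]. Suppose that $[K(z_i,z_j)]$ is invertible for all distinct $z_1,\dots,z_n$ in a subdomain $U$. Then, on $U$,
$$\rho_n(z_1,\dots,z_n)=\frac{\operatorname{per}\Lambda}{\det[K(z_i,z_j)]},$$
where $\operatorname{per}$ is the permanent and $\Lambda$ is the covariance matrix of $(F'(z_i))_{i\le n}$ given $F(z_1)=\dots=F(z_n)=0$.

Extracting a Vandermonde factor from this formula by divided differences is standard; see [AL, FY, A], and [NS] for the corresponding bounds. We do it in a way that keeps the holomorphic and antiholomorphic variables separate.

For $\mathbf z,\mathbf w\in\Omega^n$, put $V(\mathbf z)=\prod_{i<j}(z_j-z_i)$ and define $E_n$ by
$$\det[K(z_i,w_j)]=V(\mathbf z)\overline{V(\mathbf w)}\,E_n(\mathbf z;\mathbf w).$$
The function $E_n$ is symmetric in $\mathbf z$ and, separately, in $\mathbf w$. By row and column operations, it is the determinant whose $(i,j)$ entry is the divided difference of $K$ at $z_1,\dots,z_i$ and $\bar w_1,\dots,\bar w_j$. Hence it is holomorphic in $(\mathbf z,\bar{\mathbf w})$, including where points coincide. When all $2n$ points equal $z$, its value is the Gram determinant
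$$D_n(z)=\det\left[\frac{\partial^i\bar\partial^jK(z,z)}{i!\,j!}\right]_{i,j=0}^{n-1}\ge0 .$$
Set $D_0=1$.

**Lemma 1.** *If $E_n(\mathbf z;\mathbf z)>0$ for all $\mathbf z\in U^n$, then on $U^n$*
$$\rho_n(\mathbf z)=|V(\mathbf z)|^2R_n(\mathbf z;\mathbf z),\qquad 
R_n(\mathbf z;\mathbf w):=\frac{\operatorname{per}\big[E_{n+1}(\mathbf z,z_i;\mathbf w,w_j)\big]_{i,j=1}^n}{E_n(\mathbf z;\mathbf w)^{n+1}}.$$
*Near $\mathbf w=\mathbf z$, the function $R_n$ is holomorphic in $(\mathbf z,\bar{\mathbf w})$. It is symmetric in $\mathbf z$ and in $\mathbf w$ separately.*

*Proof.* Let $Q(\zeta)=\prod_i(\zeta-z_i)$, so that $V(\mathbf z,\zeta)=V(\mathbf z)Q(\zeta)$. Given $F(z_1)=\dots=F(z_n)=0$, the covariance of $F(\zeta)$ and $F(\omega)$ is a Schur complement. It is therefore the ratio of a bordered determinant to $\det[K(z_i,z_j)]$, which is
$$Q(\zeta)\overline{Q(\omega)}\,\frac{E_{n+1}(\mathbf z,\zeta;\mathbf z,\omega)}{E_n(\mathbf z;\mathbf z)}.$$
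Differentiating in $\zeta$ and $\bar\omega$ at zeros of $Q$ gives
$$\Lambda_{ij}=Q'(z_i)\overline{Q'(z_j)}\,\frac{E_{n+1}(\mathbf z,z_i;\mathbf z,z_j)}{E_n(\mathbf z;\mathbf z)}.$$
Since $\prod_i|Q'(z_i)|^2=|V(\mathbf z)|^4$, the formula follows from Kac–Rice. Permuting $\mathbf z$, or $\mathbf w$, only permutes the rows, or the columns, of the permanent. ∎

Suppose now that $F$ is nondegenerate, so that $D_1,D_2,D_3>0$. Then Lemma 1 applies for $n\le3$ on a small disc about any point. For $n=1,2,3$, put
$$q_n=\frac{D_{n+1}D_{n-1}}{D_n^2},\qquad r_n(z)=R_n(z,\dots,z;z,\dots,z)=\frac{n!\,D_{n+1}^n}{D_n^{n+1}}.$$
Thus $q_1,q_2>0$, $q_3\ge0$, and
$$\rho_1=r_1=q_1,\qquad r_2=2q_1q_2^2,\qquad r_3=6q_1q_2^2q_3^3.\tag{2}$$

We also have the classical Toda identity $L\log D_n=n^2q_n$. To see it, let $W_n=\det[\partial^i\bar\partial^jK(z,z)]_{i,j=0}^{n-1}$. Applying $\partial$ to any row but the last, or $\bar\partial$ to any column but the last, produces a repeated row or column. So the Desnanot–Jacobi identity for the last two rows and columns of $W_{n+1}$ reads
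$$W_{n+1}W_{n-1}=W_n\,\partial\bar\partial W_n-\partial W_n\,\bar\partial W_n.$$
Dividing by $W_n^2$ and restoring the factorials gives the identity. In particular,
$$L\log K(z,z)=\rho_1,\qquad L\log r_1=4q_2-2q_1,\qquad L\log r_2=18q_3-12q_2.\tag{3}$$
So Liouville's equation (1) says exactly that $q_1=q_2$.

## 3. The three-point inequality

Let $F$ be nondegenerate. For three points in a small disc, set
$$x=\frac{\rho_2(z_1,z_2)}{\rho_1(z_1)\rho_1(z_2)},\quad 
y=\frac{\rho_2(z_2,z_3)}{\rho_1(z_2)\rho_1(z_3)},\quad 
t=\frac{\rho_2(z_1,z_3)}{\rho_1(z_1)\rho_1(z_3)},\quad 
g=\frac{\rho_3(z_1,z_2,z_3)}{\rho_1(z_1)\rho_1(z_2)\rho_1(z_3)},$$
and define
$$\begin{aligned}H(z_1,z_2,z_3)&=4(1-x)(1-y)(1-t)-(2-x-y-t+g)^2\\
&=t(2x+2y-t)-4xyt-4g-(x-y)^2+g(2x+2y+2t-g).\end{aligned}\tag{4}$$
By Lemma 1, $H$ is continuous.

Suppose that the zeros are determinantal, and put
$$M_{ij}=\frac{\mathcal K(z_i,z_j)}{\sqrt{\rho_1(z_i)\rho_1(z_j)}},\qquad c=M_{12}M_{23}M_{31},\qquad c'=M_{21}M_{32}M_{13}.$$
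For almost every triple, $M$ has diagonal entries $1$, principal $2\times2$ minors $x,y,t$, and determinant $g$. Hence
$$cc'=(1-x)(1-y)(1-t),\qquad c+c'=2-x-y-t+g,\qquad H=-(c-c')^2.\tag{5}$$
If $\mathcal K$ is Hermitian, then $c'=\bar c$, so $H=4(\operatorname{Im}c)^2$ almost everywhere. By continuity,
$$H\ge0\quad\text{for every triple in the disc.}\tag{6}$$
This is the known sign condition on Cayley's hyperdeterminant of the principal minors of a Hermitian matrix; see [HS, AV].

The next lemma shows that Gaussian zeros push $H$ in the opposite direction. It makes no determinantal assumption.

**Lemma 2.** *Let $F$ be nondegenerate and let $0\in\Omega$. There are points $z_1=\delta+O(|\delta|^2)$, $z_2=0$, $z_3=-\delta+O(|\delta|^2)$ such that, as $\delta\to0$ along a suitable ray,*
$$\frac{H(z_1,z_2,z_3)}{16p^2|\delta|^6}\longrightarrow
-\frac{2(q_2-q_1)^2}{q_1}-\frac{3(q_3-q_2)^2(q_3+2q_2)}{2q_2^2}.\tag{7}$$
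*Here $p=r_2/r_1^2>0$, and $p,q_1,q_2,q_3$ are evaluated at $0$.*

*Proof.* The function $\log R_2(z,w;z,w)$ is real. By Lemma 1, its Taylor series in $z,w,\bar z,\bar w$ is unchanged when $z$ and $w$ are swapped with $\bar z,\bar w$ held fixed, and vice versa. So the four monomials $z\bar z$, $z\bar w$, $w\bar z$, $w\bar w$ have a common coefficient $\kappa$. Setting $w=z$ shows that $\kappa=\frac14L\log r_2(0)$. With $\lambda=L\log r_1(0)$, we obtain
$$\log\frac{\rho_2(z,w)}{p\,|z-w|^2\rho_1(z)\rho_1(w)}
=\operatorname{Re}\big(\alpha(z+w)+B(z,w)\big)+\kappa|z+w|^2-\lambda(|z|^2+|w|^2)+O(|z|^3+|w|^3).\tag{8}$$
Here $\alpha$ is a complex number and $B$ is a holomorphic quadratic form. We will not need their values.

Take
$$z_1=\delta-\tfrac12\alpha\delta^2,\qquad z_2=0,\qquad z_3=-\delta-\tfrac12\alpha\delta^2.$$
Then $z_1-z_3=2\delta$, $z_1+z_3=-\alpha\delta^2$, and
$$\log|z_1|^2=\log|\delta|^2-\operatorname{Re}\big(\alpha\delta+\tfrac14\alpha^2\delta^2\big)+O(|\delta|^3).$$
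In computing $x$, the linear term here cancels the linear term in (8). Replacing $\delta$ by $-\delta$ turns $x$ into $y$. Therefore, for some constants $a,b\in\mathbb C$,
$$\begin{aligned}
x,\ y&=p|\delta|^2\big(1+\operatorname{Re}(a\delta^2)+(\kappa-\lambda)|\delta|^2+O(|\delta|^3)\big),\\
t&=4p|\delta|^2\big(1+\operatorname{Re}(b\delta^2)-2\lambda|\delta|^2+O(|\delta|^3)\big).
\end{aligned}$$
Choose a ray on which $\operatorname{Re}((a-b)\delta^2)=0$. Also note that $|V(z_1,z_2,z_3)|^2=4|\delta|^6+O(|\delta|^7)$. Up to errors $O(|\delta|^7)$, the first three terms in the second line of (4) are then given by
$$t(2x+2y-t)=16p^2(\kappa+\lambda)|\delta|^6,\qquad 4xyt=16p^3|\delta|^6,\qquad 4g=16\frac{r_3}{r_1^3}|\delta|^6.$$
The last two terms are $O(|\delta|^8)$. So the limit in (7) exists and equals
$$-(p-\lambda)-\Big(\frac{r_3}{p^2r_1^3}-\kappa\Big).$$
Finally, (2) and (3) give
$$p-\lambda=\frac{2q_2^2}{q_1}-4q_2+2q_1=\frac{2(q_2-q_1)^2}{q_1},$$
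$$\frac{r_3}{p^2r_1^3}-\kappa=\frac{3q_3^3}{2q_2^2}-\frac92q_3+3q_2=\frac{3(q_3-q_2)^2(q_3+2q_2)}{2q_2^2}.\qquad∎$$

## 4. Proof of Theorem 1

### (a) implies (b)

By (6), the limit in (7) is nonnegative. Both of its terms are nonpositive, so $q_1=q_2$ at the origin. Any point of $\Omega$ can be translated to the origin, so (1) holds throughout $\Omega$.

**The covariance near a point.** Assume $0\in\Omega$. Let $\eta_0,\eta_1$ be the Gram–Schmidt orthonormalization of the random variables $F(0),F'(0)$, and put
$$h(z)=\mathbb E[F(z)\bar\eta_0],\qquad k(z)=\mathbb E[F(z)\bar\eta_1],\qquad\phi=k/h.$$
The functions $h,k$ are holomorphic on $\Omega$, with $h(0)\ne0$, $k(0)=0$ and $k'(0)\ne0$. So $\phi$ is meromorphic on $\Omega$ and is a local coordinate at $0$.

The remainder $F-\eta_0h-\eta_1k$ is orthogonal to $\eta_0,\eta_1$, and it vanishes at $0$ together with its derivative. Hence, near $(0,0)$,
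$$K(z,w)=h(z)\overline{h(w)}\,\widetilde K(\phi(z),\phi(w)),\qquad 
\widetilde K(\zeta,\omega)=1+\zeta\bar\omega+\sum_{i,j\ge2}a_{ij}\zeta^i\bar\omega^j.$$

Put $v(\zeta)=\log\widetilde K(\zeta,\zeta)$ and $u=\log Lv$. The Taylor series of $v-\zeta\bar\zeta$ is divisible by $\zeta^2\bar\zeta^2$, so those of $u$ and $v$ are both divisible by $\zeta\bar\zeta$. Since $\log|h|^2$ is harmonic near $0$, (3) gives $\rho_1=|\phi'|^2e^{u\circ\phi}$. Since $\log|\phi'|^2$ is also harmonic there, (1) yields the system
$$Lv=e^u,\qquad Lu=2e^u.$$
Because $L(\zeta^i\bar\zeta^j)=ij\,\zeta^{i-1}\bar\zeta^{j-1}$, this system determines series $u,v$ divisible by $\zeta\bar\zeta$ uniquely, degree by degree. One such solution is $v=-\log(1-|\zeta|^2)$, $u=2v$. So $\widetilde K(\zeta,\zeta)=(1-|\zeta|^2)^{-1}$, which determines all the $a_{ij}$. Thus, near $(0,0)$,
$$K(z,w)\big(1-\phi(z)\overline{\phi(w)}\big)=h(z)\overline{h(w)}.\tag{9}$$

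**Continuation.** By the identity theorem, (9) holds for all $z,w$ in the connected set $\{h\ne0\}$. Taking $w=z$ gives $|\phi|<1$ there. The singularities of $\phi$ are therefore removable, and $|\phi|<1$ on $\Omega$ by the maximum principle. By continuity, (9) holds on $\Omega^2$. Its diagonal gives $|h(z)|^2=K(z,z)(1-|\phi(z)|^2)>0$, so $h$ has no zeros.

**Injectivity.** By (9), $F$ has the law of $h\cdot(F_{\mathbb D}\circ\phi)$. So its zero set is almost surely a union of fibres of $\phi$. The fibres are countable, so the set
$$N=\{(z,w)\in\Omega^2:\ z\ne w,\ \phi(z)=\phi(w)\}$$
has Lebesgue measure zero. Since the intensity $\rho_2$ exists, almost surely no pair of zeros lies in $N$.

Suppose that $\phi$ is not one-to-one. The open mapping theorem gives disjoint discs $U,U'\subset\Omega$ with $\phi(U)\subseteq\phi(U')$. Any zero in $U$ would then produce a pair of zeros in $N$. Hence $U$ almost surely contains no zero, which contradicts $\rho_1>0$.

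### (b) implies (a)

As in [A], this direction is the Peres–Virág theorem in another coordinate. The function $F$ has the law of $h\cdot(F_{\mathbb D}\circ\phi)$. Restricting the zeros of $F_{\mathbb D}$ to $\phi(\Omega)$ and changing variables shows that the zeros of $F$ are determinantal with kernel $\mathcal K_\phi$.

The operator with this kernel is unitarily equivalent to the compression of the Bergman projection to $\phi(\Omega)$, so it lies between $0$ and $I$. Being positive with a continuous kernel, it is locally trace class.

Finally, $h,h\phi,h\phi^2$ have Wronskian $2h^3(\phi')^3\ne0$. So the first three terms of $\sum\xi_nh\phi^n$ already contribute a positive definite matrix to $\operatorname{Cov}(F,F',F'')$, and $F$ is nondegenerate. ∎

## 5. Removing the Hermitian hypothesis

*Proof of Theorem 2.* Hermitian symmetry was used only to show that $H\ge0$ on the triples of Lemma 2. We prove this for an arbitrary kernel by adding a fourth point. Products around cycles are used in a related way in [M].

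Work in a disc about $0$ so small that $\rho_2(z,w)<\rho_1(z)\rho_1(w)$ throughout. By (5), for almost every triple, $c+c'$ is real and $cc'>0$. Consequently,
$$H\ge0\iff c'=\bar c\iff|c/c'|=1.$$
For four points, write $\tau_{ijk}=M_{ij}M_{jk}M_{ki}/(M_{ji}M_{kj}M_{ik})$ for the ratio $c/c'$ of the triple $(z_i,z_j,z_k)$. Cancellation gives
$$\tau_{123}=\tau_{124}\,\tau_{234}\,\tau_{314}.$$
Consider the open set of quadruples for which $H>0$ on all three triples containing $z_4$. On this set $|\tau_{123}|=1$ almost everywhere. So $H(z_1,z_2,z_3)\ge0$ almost everywhere on it, and hence everywhere on it by continuity.

Take $z_1,z_2,z_3$ from Lemma 2 and let $z_4=i\delta$. For the three triples containing $z_4$, the vector $(x,y,t)/(p|\delta|^2)$ tends, up to order, to $(1,1,2)$, $(1,1,2)$ and $(2,2,4)$, while $g=O(|\delta|^6)$. By (4), $H/(p^2|\delta|^4)$ tends to $4$, $4$ and $16$, respectively. The quadruple therefore lies in the open set above for small $\delta\neq0$, and $H(z_1,z_2,z_3)\ge0$. Section 4 now applies unchanged. ∎

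## References

[A] L. D. Abreu, *Rigidity of the Peres–Virág class*, arXiv:2611.03118 (2026).

[AL] M. Ancona and T. Letendre, *Zeros of smooth stationary Gaussian processes*, Electron. J. Probab. 26 (2021).

[AV] A. Al Ahmadieh and C. Vinzant, *Determinantal representations and the image of the principal minor map*, arXiv:2205.05267.

[FY] R. Feng and D. Yao, *Smallest distances between zeros of Gaussian analytic functions*, arXiv:2604.26316 (2026).

[HKPV] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, *Zeros of Gaussian Analytic Functions and Determinantal Point Processes*, University Lecture Series 51, Amer. Math. Soc., 2009.

[HS] O. Holtz and B. Sturmfels, *Hyperdeterminantal relations among symmetric principal minors*, arXiv:math/0604374.

[M] H. Sapranidis Mantelos, *Determinantally equivalent nonzero functions*, arXiv:2302.02471.

[NS] F. Nazarov and M. Sodin, *Correlation functions for random complex zeroes: strong clustering and local universality*, arXiv:1005.4113.

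[PV] Y. Peres and B. Virág, *Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process*, Acta Math. 194 (2005), 1–35.

[S] M. Sodin, *Zeros of Gaussian analytic functions*, Math. Res. Lett. 7 (2000), 371–381.
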